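\documentclass[11pt]{amsart}

\usepackage{enumerate,url,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}^\rho}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ar}{\mathcal{S}}
\newcommand{\Am}{\mathsf{S}}
\newcommand{\Ho}{\mathsf{H}^{1,2}}
\newcommand{\onto}{\overset{{}_{\textnormal{\tiny{onto}}}}{\longrightarrow}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Energy-minimal diffeomorphisms and graphs of least area]
{Energy-minimal diffeomorphisms between doubly connected surfaces
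via graphs of least area}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the following theorem, due to Iwaniec, Koh,
Kovalev and Onninen for the Euclidean metric and to Kalaj for metrics of
bounded curvature.
\smallskip

{\it If $\Omega$ and $\Omega^*$ are doubly connected,
$\Mod\Omega\le\Mod\Omega^*$, and $\Omega^*$ carries a smooth conformal
metric of finite area, then the class of finite-energy homeomorphisms
$\Omega\onto\Omega^*$, when nonempty, has a member of least energy. It is a
harmonic diffeomorphism, unique up to conformal automorphisms of $\Omega$.}
\smallskip

We minimize a convex functional of one real function, the area of a
multivalued graph over $\Omega^*$, and obtain the mapping by uniformizing
the graph. It is therefore a diffeomorphism by construction. No curvature
bound is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{intsec}

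The purpose of this paper is to give a simpler proof of Kalaj's theorem
\cite[Theorem~1.1]{Ka} on the existence and uniqueness of energy-minimal
diffeomorphisms between doubly connected Riemann surfaces. The obstacle in
this problem is that a minimizing sequence of homeomorphisms may lose
injectivity in the limit. We avoid it by never taking a limit of mappings.
We first fix the terminology.

\subsection{Energy and harmonic mappings}
Let $\Omega$ and $\Omega^*$ be doubly connected domains in $\C$, possibly
unbounded. As in \cite{Ka}, the domains $\C\setminus\{a\}$ are assigned no
modulus and are left aside. Every other doubly connected domain is
conformally equivalent to exactly one cylinder
\[
X_\tau=(0,\tau)\times\T,\qquad \T=\R/2\pi\mathbb Z,\qquad 0<\tau\le\infty,
\]
and $\tau$ is its \emph{modulus}. When $\tau=\infty$, the infinite end is
called the \emph{puncture}. A \emph{metric} on $\Omega^*$ is
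$\rho^2\abs{dw}^2$ with $\rho$ positive and $C^\infty$. Its area, and the
\emph{energy} of a mapping $g\colon\Omega\to\Omega^*$, are
\[
\A(\rho)=\int_{\Omega^*}\rho^2,\qquad
\E[g]=\int_\Omega\rho^2(g)\abs{Dg}^2,
\]
where $\abs{Dg}^2=\abs{g_x}^2+\abs{g_y}^2$. We write $\Ho(\Omega,\Omega^*)$
for the class of sense-preserving $W^{1,2}_{\rm loc}$ homeomorphisms
$\Omega\onto\Omega^*$ of finite energy. A member of least energy is
\emph{energy-minimal}. A smooth mapping $h$ is \emph{$\rho$-harmonic} if
\begin{equation}\label{el}
h_{z\bar z}+\big((\log\rho^2)_w\circ h\big)\,h_zh_{\bar z}=0 .
\end{equation}
These notions do not depend on the conformal coordinates. Thus everything
below applies equally to doubly connected Riemann surfaces.

Circular annuli with the Euclidean metric were treated by Astala, Iwaniec
and Martin \cite{AIM}. Iwaniec, Koh, Kovalev and Onninen \cite{IKKO}
settled the Euclidean case for bounded domains with
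$\Mod\Omega\le\Mod\Omega^*$. Kalaj \cite{Ka} extended their method to
metrics of finite area and bounded Gauss curvature.

\subsection{Statement of results}

\begin{theorem}\label{main}
Let $\Mod\Omega\le\Mod\Omega^*$ and let $\rho$ be a metric of finite area
on $\Omega^*$. Exclude the case
\begin{equation}\label{exc}
\Mod\Omega<\Mod\Omega^*=\infty,\ \text{with the puncture at infinite
$\rho$-distance},
\end{equation}
in which $\Ho(\Omega,\Omega^*)$ is empty. Then there is an energy-minimal
diffeomorphism $h\colon\Omega\onto\Omega^*$. It is $\rho$-harmonic, and the
energy-minimal homeomorphisms are exactly the mappings $h\circ f$ with $f$
a conformal automorphism of $\Omega$.
\end{theorem}

\begin{remark}
Excluding \eqref{exc} loses nothing, since the minimum problem is posed in
\cite{Ka} only for nonempty $\Ho(\Omega,\Omega^*)$. The case is overlooked
in the last lemma of \cite[\S2]{Ka}, but it does occur under the hypotheses
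made there. The metric $\rho(w)=1/(\abs w\log(1/\abs w))$ on
$0<\abs w<1/2$ has curvature $-1$ and finite area, and the puncture is at
infinite distance.
\end{remark}

In \cite[Theorem~1.4]{Ka} the minimizer is also compared with certain
limits of homeomorphisms, called deformations. They play no part in our
proof of Theorem~\ref{main}, but for completeness we recall the definition
in \S\ref{defsec} and recover this refinement.

\begin{theorem}\label{deform}
The diffeomorphism $h$ of Theorem~\ref{main} has least energy among all
deformations.
\end{theorem}

The only earlier proof of Theorem~\ref{main} known to us is that of
\cite{IKKO,Ka}. It develops a compactness theory for deformations and
minimizes the energy among them. Injectivity is then restored by harmonic
replacement, which for a curved target rests on the existence, univalence
and Jacobian theorems of Hildebrandt--Kaul--Widman, Jost and Heinz.
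Collapse onto the boundary is ruled out by inner variations,
Reich--Walczak inequalities and monotonicity of the minimal energy. None of
these steps is needed here.

Our proof runs as follows. A diffeomorphism that pulls the target metric
back to $\mu\abs{dz}^2+s^2dx^2$, with $s$ constant, is the unique minimizer
(\S\ref{calsec}). To find one, consider graphs over $\Omega^*$ that rise by
$2\pi s$ in each turn, like a helicoid. A maximum principle argument
(\S\ref{gradsec}) leads to a smooth graph of least area (\S\ref{areasec}).
Its conformal parametrization, projected to $\Omega^*$, has the required
form, and its modulus takes every value in $(0,\Mod\Omega^*)$ as $s$ varies
(\S\ref{modsec}). The proof is completed in \S\ref{proofsec}.

Several ingredients are borrowed. Proving minimality by splitting the
target metric goes back to Coron and H\'elein \cite{CH}; the splitting in
\S\ref{calsec} is also used, on closed surfaces, by Martin and Yao
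\cite[\S7]{MY}. Extremal harmonic mappings of annuli are known to lift to
minimal surfaces of catenoidal or helicoidal type \cite{IKO,HR,KL}; we use
this correspondence in the opposite direction. Harmonic diffeomorphisms
were constructed from minimal graphs by Collin and Rosenberg \cite{CR}, and
from maximal graphs by Alarc\'on and Souam \cite{AS}. The gradient estimate
in \S\ref{gradsec} is Korevaar's \cite{Ko}, in the form used by Rosenberg,
Schulze and Spruck \cite{RSS}. Step~1 in \S\ref{areasec} is a special case
of a theorem of Agress \cite{Ag}. We include proofs of the last two. What
we add is the reduction of Theorem~\ref{main} to the scalar problem with
free boundary, and the identification of the modulus through the derivative
of the least area.

Besides the formulas \eqref{graph} for minimal graphs, the proof of
Theorem~\ref{main} uses three textbook facts.
\begin{enumerate}[(A)]
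\item An oriented open annulus with a smooth Riemannian metric is the image
of a cylinder $I\times\T$, with $I\subset\R$ an open interval, under a
smooth sense-preserving conformal diffeomorphism (uniformization).
\item A sense-preserving planar $W^{1,2}_{\rm loc}$ homeomorphism
$f\colon U\onto V$ has $J_f\ge0$ a.e., and $\int_U\mu(f)J_f=\int_V\mu$ for
continuous $\mu\ge0$ \cite[\S3.3]{AIMb}.
\item Solutions of linear uniformly elliptic equations satisfy the interior
De~Giorgi--Nash and Schauder estimates \cite[Theorems~8.24, 6.2, 6.17]{GT}.
On a torus, the operator $\dv(M\nabla\,\cdot\,)$, with $M$ smooth,
symmetric and positive definite, is an isomorphism between the mean-zero
subspaces of $C^{2,1/2}$ and $C^{0,1/2}$.
\end{enumerate}

From now on we identify $\Omega$ with $X_\tau$, with coordinate $z=x+iy$,
and $\Omega^*$ with $Y=X_\omega$, with coordinate $w=u+iv$. Norms and
integrals are Euclidean unless indicated otherwise.

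\section{A sufficient condition for minimality}\label{calsec}

\begin{proposition}\label{cal}
Let $h\in\Ho(X_\tau,Y)$ be a smooth diffeomorphism such that
\begin{equation}\label{split}
h^*(\rho^2\abs{dw}^2)=\mu\,(dx^2+dy^2)+s^2dx^2,
\end{equation}
where $\mu$ is a positive function and $s\ge0$ is a constant, with $s=0$ if
$\tau=\infty$. Then $\E[g]\ge\E[h]$ for every $g\in\Ho(X_\tau,Y)$, with
equality if and only if $h^{-1}\circ g$ is conformal. Moreover, $h$ is
$\rho$-harmonic.
\end{proposition}

\begin{proof}
Put $f=h^{-1}\circ g$ and $p=\re f$. By \eqref{split},
\begin{equation}\label{two}
\E[g]=\int\mu(f)\abs{Df}^2+\int s^2\abs{\nabla p}^2 .
\end{equation}
We show that $f=\mathrm{id}$ minimizes each term. Since
$\abs{Df}^2=2J_f+4\abs{f_{\bar z}}^2$, fact (B) gives
\begin{equation}\label{first}
\int\mu(f)\abs{Df}^2=2\int_{X_\tau}\mu+4\int\mu(f)\abs{f_{\bar z}}^2 .
\end{equation}
If $s>0$, then on almost every segment $y=\mathrm{const}$ the function $p$
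is locally absolutely continuous and runs between $0$ and $\tau$. By the
Cauchy--Schwarz inequality $\int_0^\tau p_x^2\,dx\ge\tau$, so
\begin{equation}\label{second}
\int\abs{\nabla p}^2\ge2\pi\tau .
\end{equation}
Hence $\E[g]\ge\E[h]+4\int\mu(f)\abs{f_{\bar z}}^2$. If the energies are
equal, $f$ is conformal by Weyl's lemma. The converse is the conformal
invariance of the energy.

Finally, \eqref{split} gives $\rho^2(h)h_z\overline{h_{\bar z}}=s^2/4$.
Applying $\partial_{\bar z}$ we get
$H\overline{h_{\bar z}}+\overline Hh_z=0$, where $H$ is the left side of
\eqref{el}. As $\abs{h_z}>\abs{h_{\bar z}}$, this forces $H=0$.
\end{proof}

\section{Minimal graphs}\label{gradsec}

A smooth closed real $1$-form $\alpha$ is locally $d\phi$, and so describes
a multivalued graph in the Riemannian product
$(Y,\rho^2\abs{dw}^2)\times\R$. The metric and area element of the graph
are
\[
\gamma=\rho^2\abs{dw}^2+\alpha^2,\qquad dA_\gamma=\rho^2W\,du\,dv,\qquad
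W=\sqrt{1+\abs\alpha^2/\rho^2}.
\]
Its area
\[
\Ar[\alpha]=\int_Y\rho^2W=\int_Y\rho\sqrt{\rho^2+\abs\alpha^2}
\]
has a strictly convex integrand, which dominates $\rho\abs\alpha$. We call
$\alpha$ \emph{minimal} if it satisfies the Euler--Lagrange equation
\begin{equation}\label{mse}
\dv(\nabla\phi/W)=0,\qquad\text{that is,}\qquad d(*\alpha/W)=0 .
\end{equation}
In that case let $\nu=1/W$ be the vertical component of the unit normal,
$\mathrm{II}$ the second fundamental form, and $\mathcal K$ the Gauss
curvature of $\rho$. For any smooth function $\psi(w)$ we have the standard
formulas \cite[\S2]{RSS}
\begin{equation}\label{graph}
\begin{gathered}
\Delta_\gamma\phi=0,\qquad
\Delta_\gamma\psi=\operatorname{tr}_\gamma\operatorname{Hess}_\rho\psi,\\
\Delta_\gamma\nu=-\big(\abs{\mathrm{II}}_\gamma^2+(1-\nu^2)\mathcal K\big)\nu .
\end{gathered}
\end{equation}
The last one is the Jacobi equation for vertical translations.

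\begin{lemma}\label{compact}
Let $\rho$ be a metric on a planar open set $U$. A family of minimal forms
that is bounded in $L^1_{\rm loc}(U)$ is bounded in $C^j_{\rm loc}(U)$ for
every $j$.
\end{lemma}

\begin{proof}
Let $B$ be a closed disk with center $w_0$ and radius $r$ such that
$2B\subset U$. Write $\alpha=d\phi$ on $2B$, with $\phi(w_0)=0$, and choose
$M$ with $\int_{2B}\abs\alpha\le Mr$ for the whole family. On some
concentric circle in $2B\setminus B$ the oscillation of $\phi$ is at most
$M$. By the maximum principle $\abs\phi\le M$ on $B$.

Put $\psi=1-(M+1)\abs{w-w_0}^2/r^2$. By \eqref{graph} and the inequality
$\gamma\ge\rho^2\abs{dw}^2$, there is $C\ge1$, independent of $\alpha$,
such that on $B$
\[
\abs{d\psi}_\rho\le C,\qquad\abs{\Delta_\gamma\psi}\le C,\qquad
\Delta_\gamma\nu\le C\nu .
\]
Let $k=8C$ and $\eta=e^{k(\phi+\psi)}-1$. Then $\eta(w_0)>1$, while
$\eta\le0$ on $\partial B$. So $\eta/\nu$ attains its maximum
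$m\ge W(w_0)$ at an interior point. At that point $\eta-m\nu$ attains its
maximum $0$, whence $\Delta_\gamma\eta\le m\Delta_\gamma\nu\le C\eta$.
Dividing by $e^{k(\phi+\psi)}$ gives
\[
k^2\abs{d(\phi+\psi)}_\gamma^2-kC\le C,\qquad\text{so}\qquad
\abs{d(\phi+\psi)}_\gamma\le\tfrac12 .
\]
The unit vector of steepest ascent on the graph has vertical component
$\sqrt{1-\nu^2}\ge1-\nu$ and horizontal component of $\rho$-length $\nu$.
Evaluating $d(\phi+\psi)$ on it yields $1-\nu-C\nu\le\frac12$. Thus
$\nu\ge1/(4C)$ at the maximum point, and
\[
W(w_0)\le m\le4Ce^{k(M+1)} .
\]

The constants are uniform for $w_0$ in a compact set, so $\nabla\phi$ is
locally uniformly bounded. Differentiating \eqref{mse}, we see that each
first derivative of $\phi$ locally solves a uniformly elliptic equation in
divergence form with bounded coefficients and data. The De~Giorgi--Nash
estimate bounds $\nabla\phi$ in a H\"older norm, and the Schauder estimates
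then bound all higher derivatives.
\end{proof}

\section{Graphs of least area}\label{areasec}

In this section and the next we assume that $\A(\rho)<\infty$ and that
\begin{equation}\label{L}
\text{the two ends of $Y$ are joined by a curve $\Gamma$ of finite
$\rho$-length $L$.}
\end{equation}
For $s>0$ let $\mathcal C_s=\{s\,dv+d\varphi\colon\varphi\in C^\infty(Y)\}$
be the class of closed forms with period $2\pi s$. No boundary condition is
imposed.

\begin{proposition}\label{exist}
The area $\Ar$ attains its minimum $\Am(s)$ over $\mathcal C_s$, and
\begin{equation}\label{bound}
\Am(s)\le\A(\rho)+2\pi sL .
\end{equation}
\end{proposition}

\begin{proof}
Exhaust $Y$ by compact cylinders $Y_n=[a_n,b_n]\times\T$, each in the
interior of the next. Using a cutoff function, choose a metric
$\rho_n\le\rho$ on $Y_n$ that equals $\rho$ on $Y_{n-1}$ and equals the
constant $\min_{Y_n}\rho$ near $\partial Y_n$. Reflection in $\partial Y_n$
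doubles $Y_n$ to a torus $T_n$, to which $\rho_n$ and $dv$ extend smoothly.
In Steps 1 and 2, minimality, area and $W$ refer to $\rho_n$.

\emph{Step 1. There is a minimal form $\alpha_n=s\,dv+d\varphi$ on $T_n$.}
Consider the set of $t\in[0,s]$ for which some form $t\,dv+d\varphi$ is
minimal. It contains $0$. It is open by the implicit function theorem and
(C), because the linearization of \eqref{mse} is $\dv(M\nabla\,\cdot\,)$,
where $M$ is the Hessian of the area integrand in $\alpha$. By convexity, a
minimal form has least area among the forms $t\,dv+d\varphi$ with $\varphi$
Lipschitz on $T_n$. In particular its area is at most that of $t\,dv$, so
the set is closed by Lemma~\ref{compact}. Hence it contains $s$.

\emph{Step 2. Two bounds for the area $S_n$ of $\alpha_n$ over $Y_n$.}
By strict convexity the minimizer $\alpha_n$ is unique. It is therefore
invariant under the reflection, and its area over $T_n$ is $2S_n$. Given
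$s\,dv+d\varphi\in\mathcal C_s$, the even extension of $\varphi|_{Y_n}$ is
Lipschitz on $T_n$. Since $\rho_n\le\rho$, we obtain
\begin{equation}\label{b1}
S_n\le\inf_{\mathcal C_s}\Ar .
\end{equation}
Next, the form $\beta=*\alpha_n/W$ is closed, and $\abs\beta\le\rho_n$. An
arc of $\Gamma$ crossing $Y_n$, together with its mirror image, is a loop
of $\rho_n$-length at most $2L$ homologous to the circles
$v=\mathrm{const}$ of $T_n$. By Stokes' theorem,
\[
\int_{T_n}\frac{\abs{\alpha_n}^2}W=\int_{T_n}\alpha_n\wedge\beta
=s\int_{T_n}dv\wedge\beta
=2\pi s\,\Big|\oint_{v=0}\beta\,\Big|\le4\pi sL .
\]
As $\rho_n^2W=(\rho_n^2+\abs{\alpha_n}^2)/W$ and $W\ge1$, it follows that
\begin{equation}\label{b2}
S_n\le\A(\rho)+2\pi sL .
\end{equation}

\emph{Step 3. The limit.}
By \eqref{b2} and Lemma~\ref{compact}, a subsequence of $\alpha_n$
converges smoothly on compact subsets of $Y$ to some
$\alpha\in\mathcal C_s$. Along it $\Ar[\alpha]\le\liminf S_n$ by Fatou's
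lemma. Now \eqref{b1} and \eqref{b2} finish the proof.
\end{proof}

\section{The modulus of the graph}\label{modsec}

For each $s>0$ fix a minimizer $\alpha=\alpha_s\in\mathcal C_s$. Relative
to $\abs{dw}^2$, its metric $\gamma$ has the eigenvalue $\rho^2W^2$ in the
direction of $\alpha$ and the eigenvalue $\rho^2$ in the orthogonal
direction. Hence, for every $1$-form $\beta$,
\begin{equation}\label{alg}
\langle\alpha,\beta\rangle_\gamma\,dA_\gamma
=\frac{\langle\alpha,\beta\rangle}W\,du\,dv,\qquad
\rho\abs\beta\,du\,dv\le\abs\beta_\gamma\,dA_\gamma .
\end{equation}
The graph has finite area and $\abs\alpha_\gamma\le1$, so
$\alpha\in L^2(\gamma)$. For any $\beta\in L^2(\gamma)$ the function
$\rho\abs\beta$ is integrable by \eqref{alg}, and dominated convergence
gives
\begin{equation}\label{var}
\frac d{dt}\Big|_{t=0}\Ar[\alpha+t\beta]
=\int_Y\frac{\langle\alpha,\beta\rangle}W
=\int_Y\langle\alpha,\beta\rangle_\gamma\,dA_\gamma .
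\end{equation}
The last integral depends on $\gamma$ only through its conformal class.

\begin{lemma}\label{unif}
The surface $(Y,\gamma)$ has finite modulus $\tau(s)$, and there is a
smooth diffeomorphism $h\in\Ho(X_{\tau(s)},Y)$ satisfying \eqref{split}.
Moreover,
\begin{equation}\label{norm}
\int_Y\frac{\abs{\alpha_s}^2}W=2\pi s^2\tau(s).
\end{equation}
\end{lemma}

\begin{proof}
By (A) there is a sense-preserving diffeomorphism
$h\colon I\times\T\onto Y$ with $h^*\gamma=\lambda\,(dx^2+dy^2)$. Replacing
$z$ by $-z$ if necessary, we may assume that $h^*\alpha$ has period
$2\pi s$. Thus $h^*\alpha=s\,dy+d\varphi$ with $\varphi$ smooth and single
valued. This form is square integrable. Since $\varphi_y$ has mean zero on
each circle $x=\mathrm{const}$,
\[
\infty>\int\abs{h^*\alpha}^2=2\pi s^2\abs I+\int\abs{d\varphi}^2 .
\]
So $I$ is bounded, and we may take $I=(0,\tau(s))$. Also the exact form
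$\beta=d(\varphi\circ h^{-1})$ lies in $L^2(\gamma)$. Because
$\alpha+t\beta\in\mathcal C_s$ and $\alpha$ is a minimizer, \eqref{var}
gives
\[
0=\int\langle s\,dy+d\varphi,d\varphi\rangle=\int\abs{d\varphi}^2 .
\]
Therefore $h^*\alpha=s\,dy$. This proves \eqref{norm}, and shows that
\[
h^*(\rho^2\abs{dw}^2)=h^*\gamma-s^2dy^2
=(\lambda-s^2)(dx^2+dy^2)+s^2dx^2 .
\]
Here $\mu=\lambda-s^2=\rho^2(h)\abs{h_y}^2$ is positive, and
$\E[h]\le2\int\lambda=2\Am(s)<\infty$.
\end{proof}

\begin{lemma}\label{range}
The function $\tau(s)$, $s>0$, takes every value in $(0,\omega)$.
\end{lemma}

\begin{proof}
The function $\Am$ is convex, because $\Ar$ is convex and the period is
linear in the form. We have $\Am(t)\le\Ar[(t/s)\alpha_s]$, with equality at
$t=s$. By \eqref{var} and \eqref{norm}, the right side has derivative
$2\pi s\tau(s)$ at $t=s$. A convex function touched from above by a
differentiable function is differentiable at the point of contact. Hence
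\[
\Am'(s)=2\pi s\,\tau(s)\qquad\text{for all }s>0 .
\]
The derivative of a differentiable convex function is continuous, so
$\tau(s)$ is continuous. Convexity and \eqref{bound} give $\Am'\le2\pi L$.
Thus $\tau(s)\le L/s\to0$ as $s\to\infty$.

Now let $Z=[a,a+\ell]\times\T\subset Y$, and write $W_s$ for the function
$W$ of $\alpha_s$. The period condition, the Cauchy--Schwarz inequality and
\eqref{norm} give
\[
(2\pi s\ell)^2\le\Big(\int_Z\abs{\alpha_s}\Big)^2
\le2\pi s^2\tau(s)\int_ZW_s .
\]
By \eqref{bound} we have $\int_Y\rho^2(W_s-1)\le2\pi sL$, so
$\int_ZW_s\to2\pi\ell$ as $s\to0$. Hence $\liminf_{s\to0}\tau(s)\ge\ell$
for every $\ell<\omega$, and the intermediate value theorem applies.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofsec}

If $\tau=\omega$, finite or not, apply Proposition~\ref{cal} to the
identity, with $\mu=\rho^2$ and $s=0$.

Let $\tau<\omega$. Since $\A(\rho)<\infty$, the function $\rho$ is
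integrable on $(0,b)\times\T$ for every finite $b\le\omega$. So almost
every segment $(0,b)\times\{v\}$ has finite $\rho$-length, and \eqref{L}
holds unless we are in the case \eqref{exc}. By Lemma~\ref{range} there is
$s>0$ with $\tau(s)=\tau$. Lemma~\ref{unif} provides a diffeomorphism $h$
satisfying \eqref{split}. By Proposition~\ref{cal} it is energy-minimal,
$\rho$-harmonic, and unique up to conformal automorphisms of $X_\tau$.

Finally, if $\tau<\infty$ and $g\in\Ho(X_\tau,Y)$, then $\rho(g)\abs{g_x}$
is integrable. So $g$ maps almost every segment $y=\mathrm{const}$ to a
curve of finite $\rho$-length joining the ends of $Y$. Hence the class is
empty in the case \eqref{exc}. \qed

\begin{remark}
Let $\EE(\tau)$ be the least energy for $0<\tau<\omega$. If the competitor
in Proposition~\ref{cal} is defined on $X_{\tau'}$, the right side of
\eqref{second} becomes $2\pi\tau^2/\tau'$. Thus
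\[
\EE(\tau')\ge\EE(\tau)+2\pi s^2\tau^2\Big(\frac1{\tau'}-\frac1\tau\Big),
\qquad\tau=\tau(s).
\]
So $\EE$ is strictly decreasing and strictly convex on $(0,\omega)$, as
found in \cite[\S\S6,~8]{Ka}.
\end{remark}

\section{Deformations}\label{defsec}

Let $\delta(w)$ be the $\rho$-distance from $w$ to the boundary of
$\Omega^*$. We understand it intrinsically, as the infimum of the
$\rho$-lengths of curves running from $w$ into an end, so that $\infty$ is
treated like any other boundary point. It is positive, finite and
continuous in $\Omega^*$. Set $\delta=\rho=0$ on $\partial\Omega^*$.
Following \cite[Definition~2.2]{Ka}, a \emph{deformation} is a
$W^{1,2}_{\rm loc}$ mapping $g\colon\Omega\to\overline{\Omega^*}$ of finite
energy, with $J_g\ge0$ and $\int\rho^2(g)J_g\le\A(\rho)$, for which there
are sense-preserving diffeomorphisms $g_j\colon\Omega\onto\Omega^*$ such
that $g_j\to g$ locally uniformly and $\delta\circ g_j\to\delta\circ g$
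uniformly.

\begin{lemma}\label{proper}
For every compact $Z\subset Y$, the sets $g_j^{-1}(Z)$ lie in one compact
subset of $\Omega$.
\end{lemma}

\begin{proof}
We may assume that $Z$ is a cylinder. Choose $c,C>0$ with
$2c\le\delta\le C$ on $Z$, and $m$ with
$\abs{\delta\circ g_j-\delta\circ g_m}\le c$ for $j\ge m$. The connected
sets $Z_j=g_m(g_j^{-1}(Z))$, $j\ge m$, separate the ends of $Y$ and lie in
$\{c\le\delta\le C+c\}$. It suffices to show that they avoid a fixed
neighborhood of each end.

If no curve of finite length runs into the end, then $\delta\to\infty$
there by the Hopf--Rinow theorem, and we are done. Otherwise $\delta<c/2$
on a tail of such a curve. We claim that $\{\delta<c\}$ contains
noncontractible loops arbitrarily near the end.

If the end is $u=\infty$, finiteness of the area gives arbitrarily remote
circles $u=\mathrm{const}$ of length less than $c/2$, and they meet the
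tail. If the end is finite, say $u=0$, let $\epsilon=2\pi/N$ and let
$\theta^2$ be the $\rho$-area of $(0,\epsilon)\times\T$. By the
Cauchy--Schwarz inequality, each square
$(0,\epsilon)\times(k\epsilon,(k+1)\epsilon)$ is crossed by a horizontal
segment of $\rho$-length at most $\theta$. Likewise each rectangle
$(\epsilon/2,\epsilon)\times(k\epsilon,(k+2)\epsilon)$ is crossed by a
vertical segment of $\rho$-length at most $2\theta$. The union of these
segments contains a noncontractible loop on which $\delta\le3\theta$, and
$\theta\to0$ as $N\to\infty$. This proves the claim.

Fix such a loop beyond the initial point of the tail. The set $Z_j$
separates the ends and misses the tail, so it has points on the side of the
loop away from the end. Being connected and disjoint from the loop, it lies
entirely on that side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{deform}]
Let $g$ be a deformation, $G=g^{-1}(\Omega^*)$, and
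$f=h^{-1}\circ g\colon G\to X_\tau$. Then \eqref{two} holds with integrals
over $G$, and we need only check \eqref{first} and \eqref{second}.

By Lemma~\ref{proper}, $f$ is proper, and for $w\in Y$ the points
$g_j^{-1}(w)$ eventually lie in any given neighborhood of the compact set
$g^{-1}(w)$. Since the degree is stable under uniform convergence, $f$ has
degree one. Mollifying $f$ in the degree formula gives
$\int_G\chi(f)J_f=\int\chi$ for $\chi\in C_c(X_\tau)$. Letting $\chi$
increase to $\mu$ we get \eqref{first}.

If $s>0$, then $\re h^{-1}$ extends continuously to $\overline{\Omega^*}$
with boundary values in $\{0,\tau\}$. So $p=(\re h^{-1})\circ g$ is
continuous in $X_\tau$, and $G=\{0<p<\tau\}$. After passing to a
subsequence, all $g_j$ match the ends in the same way. Lemma~\ref{proper}
then shows that $p$ tends to $0$ at one end and to $\tau$ at the other.
Hence each segment $y=\mathrm{const}$ contains an open subinterval, lying
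in $G$, along which $p$ runs between $0$ and $\tau$. Now \eqref{second}
follows as before.
\end{proof}

\end{document}
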